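# Relations for the reconstruction algebra of every rational surface singularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a single formula for the relations of the reconstruction algebra of an arbitrary rational surface singularity. We then show that these relations cut out the minimal resolution as a smooth complete intersection in a quiver moduli space. Deforming them gives the simultaneous resolution of the Artin component.

## 1. Introduction

Let $R$ be the complete local ring of a rational surface singularity over $\mathbb C$, with minimal resolution $X$. Write $E=\sum_{i\in I}E_i$ for the exceptional divisor and $Z=\sum r_iE_i$ for the fundamental cycle. Put
$$b_i=-E_i^2,\qquad n_i=-Z\cdot E_i,\qquad m=-Z^2=\sum r_in_i .$$
Wunram [Wu] attached to $E_i$ a special Cohen–Macaulay module $M_i$ of rank $r_i$. The *reconstruction algebra* is $\Lambda=\operatorname{End}_R(R\oplus\bigoplus M_i)$.

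**Previous results.** The algebra $\Lambda$ is derived equivalent to $X$ [VdB]. Wemyss [W4] determined its quiver and the number of its relations, and remarked that its main content lies in the relations themselves. These have been found for the following families:

- Kleinian singularities, where $\Lambda$ is a completed preprojective algebra (see [CBH]);
- cyclic quotients [W1, C] and dihedral quotients [W2, W3];
- certain weighted homogeneous singularities with reduced $Z$ [IW].

In the non-Gorenstein families on this list, all $M_i$ have rank at most two. Other quotient singularities can be treated case by case using Auslander–Reiten theory [W4].

Karmazyn proved in general that $X$ is a moduli space of $\Lambda$-modules [K1] and that $\Lambda$ deforms with $X$ [K2], but without general equations. Explicit quiver constructions of simultaneous resolutions are known for Kleinian singularities [Kr, CS]. Makonzi gave them for cyclic quotients and certain determinantal singularities [M1, M2], and predicted a more general picture.

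**New results.**

- **Theorem A** gives the relations of $\Lambda$ for every rational surface singularity, with no restriction on the graph, the ranks or the analytic type.
- **Theorem B** extends the construction of Kronheimer and Cassens–Slodowy, in formal form, to every rational surface singularity.
- **Theorem C** evaluates the formula in finite terms for a class of singularities with special modules of arbitrarily large rank.

In general the relations are power series whose coefficients are finite sums of explicit residues. They depend on how the neighbourhoods of the $E_i$ are glued together. Some such dependence is unavoidable, since $\Lambda$ determines $R$.

**Method.** We complete $X$ to a degenerating family of projective curves. We describe sheaves on its special fibre by $2\times2$ block matrices at the nodes. We then identify $\Lambda$-modules with such sheaves equipped with sections. The last step adapts the correspondence between points of a curve and stable pairs [PT].

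We use the following standard consequences of rationality [A1]. Line bundles on $X$ are determined by their degrees on the $E_i$, and
$$H^0(\mathcal O_Z)=\mathbb C,\qquad H^1(\mathcal O_Z)=H^0(\mathcal O_Z(Z))=0,\qquad \sum r_i(b_i-2)=m-2 .$$
Paths compose from right to left.

## 2. The relations

### 2.1 Data

For each $i$ choose $n_i$ disjoint smooth curve germs meeting $E_i$ transversally, away from the other components. Call them *legs*, and denote them by $E_\ell$, $\ell\in L$. The divisor $Z+\sum E_\ell$ has degree zero on every $E_i$, so it is the divisor of some $t\in R$. If $E_\ell$ meets $E_i$, put $r_\ell=1$ and $b_\ell=r_i$.

For $i\in I$ choose coordinates $(z_i,u_i)$ on the formal neighbourhood of $E_i=\{u_i=0\}$, such that $(z_i^{-1},z_i^{b_i}u_i)$ are coordinates at $z_i=\infty$. These exist. Indeed, line bundles of nonnegative degree on this neighbourhood have no $H^1$. So, for a transversal germ $\Delta$, we can lift from $E_i$ a section $z_i$ of $\mathcal O(\Delta)$ and a nowhere vanishing section $u_i$ of $\mathcal O(-E_i-b_i\Delta)$.

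For a leg, choose local coordinates $(z_\ell,u_\ell)$ at $E_\ell\cap E$ with
$$E_\ell=\{u_\ell=0\},\qquad t=c_\ell\,u_\ell z_\ell^{b_\ell},\qquad c_\ell\in\mathbb C^* .$$
We regard $z_\ell$ as a coordinate on a projective line.

For $i\in I\sqcup L$, the *marked points at $i$* are the points where $E_i$ meets the other curves, together with $\infty$. Write $p_e$ for the value of $z_i$ at the marked point $e$. A node $E_i\cap E_j$ gives a marked point $e$ at $i$ and a marked point $\bar e$ at $j$. Put
$$(x_e,\varepsilon_e)=\begin{cases}(z_i-p_e,\,1)&p_e\ne\infty,\\ (z_i^{-1},\,z_i^{-1})&p_e=\infty,\end{cases}\qquad u_e=\varepsilon_e^{-b_i}u_i,$$
$$O_e=\mathbb C[[x_e,u_e]],\qquad K_e=\mathbb C((x_e))[[u_i]],\qquad U_i=\mathbb C\big[z_i,(z_i-p_e)^{-1}:p_e\neq\infty\big][[u_i]] .$$
At a node, $O_e=O_{\bar e}$ is the completed local ring of $X$, and $u_{\bar e}$ is invertible in $K_e$. The relations will use only the graph, the $p_e$, the $c_\ell$ and these identifications.

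**Data for any rational graph.** Choose distinct finite positions $p_e$ for the nodes on each curve, with $p_e=0$ on legs. Near $E_i$ put $t=u_i^{r_i}\prod_e(z_i-p_e)^{r_{j(e)}}$, where $E_{j(e)}$ is the other curve through the node $e$. Write this as $u_i^{r_i}x_e^{r_{j(e)}}h_e(z_i)$, and plumb by
$$x_{\bar e}=u_i\,h_e(z_i)^{1/r_i}.$$
Then $t=x_e^{r_j}x_{\bar e}^{r_i}$ from both sides, so $t$ is globally defined (compare [Wi]). If the graph determines $R$, as it does for all quotient singularities [B], these are data for $R$.

### 2.2 Partial fractions

Fix $i$, and write $z,u,b$ for $z_i,u_i,b_i$. For a family $F=(F_e)\in\bigoplus_{e\text{ at }i}K_e$, put
$$\operatorname{res}_sF=\sum_e\operatorname{Res}_{z=p_e}z^sF_e(z,0)\,dz .$$
A *Cauchy operator* is a linear map $\mathsf P:\bigoplus K_e\to U_i$ such that $\mathsf PF-F_e\in O_e$ for $p_e\ne\infty$, and
$$\mathsf PF-F_\infty-\sum_{s=0}^{b-1}(\operatorname{res}_sF)\,z^{-s-1}\in z^{-b-1}O_\infty. \tag{1}$$

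The *standard* operator is the sum of the principal parts $[F_e]_-$, taken coefficientwise in $u$. At $\infty$ the principal part means the polynomial part. Condition (1) then follows from the residue theorem and the fact that $u^nz^{-1}\in z^{-b-1}O_\infty$ for $n\geq1$. Other operators, and nodes at $\infty$, are needed only in §6.

Fix a Cauchy operator at each vertex. For $0\le d\le b$ define remainders $\mathsf R^d_eF\in O_e$ by
$$\mathsf R_e^dF=\mathsf PF-F_e\quad(p_e\neq\infty),\qquad \mathsf R^d_\infty F=z^d\Big(\mathsf PF-F_\infty-\sum_{s=0}^{d-2}(\operatorname{res}_sF)z^{-s-1}\Big).$$

### 2.3 The presentation

Let $\widetilde Q$ be the quiver with vertex set $I\sqcup L$ and arrows $a_e:j\to i$ and $a_{\bar e}:i\to j$ for each node. Let $Q$ be obtained by identifying all the legs to a single vertex $\star$.

Put $d_i=b_i-1$ and $\iota_i=0$ for $i\in I$. For a leg put $d_\ell=0$, and let $\iota_\ell$ be the trivial path at $\ell$. For $e$ at $i$, consider the equations
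$$\begin{aligned}\Sigma_e&=\varepsilon_e^{b_i}\,a_e(u_{\bar e}-\alpha_{\bar e})^{-1}a_{\bar e},&\qquad \alpha_e&=\mathsf R^{b_i}_e\Sigma,\\ \Xi_e&=\varepsilon_e^{d_i}\,a_e(u_{\bar e}-\alpha_{\bar e})^{-1}\sigma_{\bar e},& \sigma_e&=\iota_i+\mathsf R_e^{d_i}\Xi .\end{aligned}\tag{2}$$
If $e$ is not a node, set $\Sigma_e=\Xi_e=0$.

The unknowns are formal sums of paths in $\widetilde Q$. The coefficients of $\Sigma_e,\Xi_e$ lie in $K_e$, and those of $\alpha_e,\sigma_e$ lie in $O_e$. The operators act on coefficients, and inverses are geometric series. The system has a unique solution, computed by induction on path length.

Using the families $\Sigma$ and $\Xi$ at the vertex $i$, put
$$\Phi_i=\mathsf P\Sigma,\qquad\psi_i=\iota_i+\mathsf P\Xi,\qquad \rho_{i,s}=\operatorname{res}_s\Sigma,\qquad \varphi_{i,s}=\operatorname{res}_s\Xi .$$

**Theorem A.** *The reconstruction algebra $\Lambda$ is the completed path algebra of $Q$ modulo the closed ideal generated by the following relations.*

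- **(R1)** $\rho_{i,s}=0$ *for $i\in I$ and $0\le s\le b_i-2$.*
- **(R2)** $\varphi_{i,s}=0$ *for $i\in I$ and $0\le s\le b_i-3$.*
- **(R3)** $\rho_{\ell,s}=0$ *for $\ell\in L$ and $0\le s\le b_\ell-2$, and $c_\ell\rho_{\ell,b_\ell-1}$ is independent of $\ell$.*

*The relations* (R2) *eliminate $\min(n_i,b_i-2)$ arrows $\star\to i$. The resulting presentation is minimal.*

With finite nodes and standard operators, the solution of (2) is a sum over plane trees. A *tree at a node $e$* is a list $\tau=(e;\tau_1,\dots,\tau_n)$, $n\ge0$, where each $\tau_\nu$ is a tree at a node $e_\nu$ belonging to the same vertex as $\bar e$. Put
$$a_\tau=a_ea_{\tau_1}\cdots a_{\tau_n}a_{\bar e},\qquad W_\tau=u_{\bar e}^{-n-1}\prod_{\nu=1}^n\big([W_{\tau_\nu}]_--\delta_{e_\nu,\bar e}W_{\tau_\nu}\big).$$
Expanding the geometric series gives
$$\rho_{i,s}=\sum_{e\text{ at }i}\ \sum_{\tau\text{ at }e}\operatorname{Res}_{p_e}\big(z^sW_\tau(z,0)\,dz\big)\,a_\tau=\sum_e\gamma_ep_e^s\,a_ea_{\bar e}+\cdots,$$
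where $\gamma_e\ne0$ is the residue of $u_{\bar e}^{-1}|_{E_i}$ at $p_e$. For $b_i=2$ the leading term is a preprojective relation.

### 2.4 The resolution and its deformations

In this subsection we use finite nodes and standard operators.

Let $\mathcal N$ be the smooth moduli space of representations $V$ of $Q$, without relations, which are generated by $V_\star=\mathbb C$ and have $\dim V_i=r_i$ [Ki]. The nilpotent representations form a projective subvariety. Let $\widehat{\mathcal N}$ be the completion of $\mathcal N$ along it, and let $\widehat X$ be the completion of $X$ along $E$.

Put $h=h^1(X,\Theta_X(-\log E))$ and
$$T=\mathbb C[[\mu_1,\dots,\mu_h,\lambda_{i,s}]],\qquad \lambda_i(z)=\sum_{s=0}^{b_i-2}\lambda_{i,s}z^{-s-1}\quad(i\in I).$$
For $i\in I$, impose the following conditions on the expansions at $z=\infty$:
$$\Phi_i(z,\lambda_i(z))=\lambda_i(z)+O(z^{-b_i}),\qquad \psi_i(z,\lambda_i(z))=O(z^{1-b_i}). \tag{3}$$
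For $\lambda=0$ these are (R1) and (R2).

**Theorem B.**

1. *The relations* (R1) *and* (R2) *give $\dim\mathcal N-2$ scalar equations with independent differentials along their zero scheme in $\widehat{\mathcal N}$. This zero scheme is isomorphic to $\widehat X$.*
2. *The identifications $O_e=O_{\bar e}$ can be deformed over $\mathbb C[[\mu]]$ so that* (3) *cuts out the semiuniversal deformation of $\widehat X$ in $\widehat{\mathcal N}\times\operatorname{Spf}T$.*
3. *Statement 1 remains true when* (R1) *and* (R2) *are truncated at any sufficiently large path length. Thus polynomial relations suffice to construct $\widehat X$.*

By [A3, Wa], the deformation in statement 2 is the simultaneous resolution, after finite base change, of the family over the Artin component.

## 3. Sheaves on a singular fibre

**Lemma 1.** *There is a regular surface $\overline X$ with a flat projective morphism $f:\overline X\to\operatorname{Spec}\mathbb C[[t]]$, which agrees with $X$ along $E$ and has special fibre $C=\sum_{I\sqcup L}r_iE_i$. Each leg is completed to a projective line, with coordinates $(z_\ell,u_\ell)$ and with $(z_\ell^{-1},z_\ell^{b_\ell}u_\ell)$ at $\infty$.*

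*Proof.* Put $K_\ell=\mathbb C((z_\ell))[[t]]$, and note that $U_\ell=\mathbb C[z_\ell^{\pm1}][[t]]$. Let $A$ be the kernel of the difference map
$$R\oplus\prod U_\ell\longrightarrow\prod K_\ell .$$
The ring $R/t$ is reduced and has finite codimension in its normalization $\prod\mathbb C[[z_\ell]]$. So the map is surjective modulo $t$, and hence surjective. Therefore $A$ is $t$-adically complete and flat, and $A/t=(R/t)\cap\prod\mathbb C[z_\ell]$.

This last ring defines an affine curve. It has a point $o$ with completed local ring $R/t$, and the complement of $o$ is $\coprod_L\mathbb G_m$. By flatness, the completion of $A$ at $o$ is $R$, and the complement of $o$ in $\operatorname{Spf}A$ is $\coprod\operatorname{Spf}U_\ell$.

Glue in the charts $\operatorname{Spf}\mathbb C[z_\ell^{-1}][[t]]$. The result is a proper formal curve on which the sum of the divisors $\Delta_\ell=\{z_\ell=\infty\}$ is ample. Algebraize it by Grothendieck's existence theorem, and resolve $o$ minimally. ∎

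All sheaves in this section are coherent and killed by a power of $t$. By formal patching [A2, Theorem 2.6], such a sheaf is the same as a collection of modules over the $U_i$ and over the completed local rings at the marked points, with isomorphisms over the $K_e$.

Let $\Pi$ be the completed path algebra of $\widetilde Q$ modulo the $\rho_{i,s}$, for all $i\in I\sqcup L$ and $0\le s\le b_i-2$. Modules over $\Pi$ are taken to be finite-dimensional and nilpotent, so the series in (2) act on them by finite sums. Write $S_i$ for the simple modules.

For a $\Pi$-module $V$, define a sheaf $\mathcal G(V)$ as follows. Over $U_i$ take the cokernel of $u_i-\Phi_i$ on $V_i\otimes U_i$. Over $O_e$ take the cokernel of
$$\begin{pmatrix}u_e-\alpha_e&-a_e\\-a_{\bar e}&u_{\bar e}-\alpha_{\bar e}\end{pmatrix}\quad\text{on }(V_i\oplus V_j)\otimes O_e, \tag{4}$$
omitting $V_j$ if $e$ is not a node.

Over $K_e$ the lower right block is invertible. By (2) and the relations of $\Pi$, its Schur complement is
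$$u_e-\alpha_e-\varepsilon_e^{-b_i}\Sigma_e=\varepsilon_e^{-b_i}(u_i-\Phi_i).$$
We can therefore glue the cokernels by the isomorphism
$$(v,w)\longmapsto v+a_e(u_{\bar e}-\alpha_{\bar e})^{-1}w. \tag{5}$$

With respect to a composition series of $V$, all these matrices are triangular with nonzero diagonal entries, so they are injective. Hence $\mathcal G$ is exact. Also $\mathcal G(S_i)=\mathcal O_{E_i}$.

**Proposition 2.** *The functor $\mathcal G$ is an equivalence onto the category of sheaves having a finite filtration with factors among the $\mathcal O_{E_i}$.*

*Proof.* The functor is bijective on homomorphisms between simples. In a nonsplit extension of two simples some $a_e$ is nonzero. The cokernel of (4) is then cyclic, so the extension of sheaves does not split. Thus $\mathcal G$ is injective on $\operatorname{Ext}^1$ between simples. By induction on lengths and the five lemma, it is fully faithful.

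It remains to realize every extension
$$0\to\mathcal G(V')\to \mathcal E\to\mathcal O_{E_i}\to0. \tag{6}$$
Write $b=b_i$. For a sheaf $\mathcal H$, let $\check C_d(\mathcal H)$ be the complex in degrees $0,1$
$$\partial:\ \mathcal H(U_i)\oplus\bigoplus_{e\text{ at }i}\mathcal H(O_e)\to\bigoplus_{e\text{ at }i}\mathcal H(K_e),\qquad (g,(g_e))\mapsto(g-\varepsilon_e^dg_e).$$
It is exact in $\mathcal H$.

For $\mathcal H=\mathcal O_{E_i}$ it computes $H^*(\mathbb P^1,\mathcal O(-d))$. A basis of $H^1$ is given by $z^{-1},\dots,z^{1-d}$, placed at $\infty$. For a curve $E_j$ meeting $E_i$ at $e$, the complex $\check C_d(\mathcal O_{E_j})$ is $\mathbb C[[u_e]]$ in degree zero. For all other curves it vanishes.

Consequently $H^1\check C_0$ vanishes on filtered sheaves, and $\Gamma_i=H^0\check C_0$ is exact on them. Multiplication by $(u_i,(u_e))$ defines a chain map $u:\check C_0\to\check C_b$.

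Let $y=(y_e)\in\bigoplus_eV'_{j(e)}$, where $e$ runs over the nodes at $i$. Form the representation $V=V'\oplus\mathbb Cv$ of $\widetilde Q$, with $v$ at the vertex $i$ and $a_{\bar e}v=y_e$. It satisfies the relations at all vertices other than $i$. Define
$$\xi(y)=\big(\Phi_iv,\ (\alpha_ev,y_e)_e\big)\in\check C_b^0(\mathcal GV').$$
This is linear in $y$. By (2) and (5), $\partial\xi(y)$ vanishes at the finite marked points and equals $\sum_{s\le b-2}(\rho_{i,s}v)z^{-s-1}$ at $\infty$. We obtain a complex
$$\Gamma_i(\mathcal GV')\oplus\bigoplus_eV'_{j(e)}\longrightarrow\check C_b^0(\mathcal GV')\oplus (V'_i)^{b-1}\longrightarrow\check C^1_b(\mathcal GV'), \tag{7}$$
with maps
$$(g',y)\mapsto\big(ug'+\xi(y),(\rho_{i,s}v)_s\big),\qquad (c,(v_s))\mapsto\partial c-\sum v_sz^{-s-1}.$$

This complex is exact in the middle. Its terms are exact functors of $V'$, so it suffices to check this for simple $V'$. For $V'=S_i$ the second map is injective, by the description of $H^*(\mathcal O(-b))$ above. For a neighbouring simple, the first map is the surjection $(g',y)\mapsto u_eg'+y$ onto $\mathbb C[[u_e]]$. For other simples all terms vanish.

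Given (6), lift $1$ to $g\in\Gamma_i(\mathcal E)$. Then $ug$ is a cocycle in $\check C_b^0(\mathcal GV')$. Applying exactness of (7) to $(ug,0)$ gives $g'$ and $y$ with
$$u(g-g')=\xi(y),\qquad \rho_{i,s}v=0\quad(0\le s\le b-2).$$
So $V$ is a $\Pi$-module.

On each patch belonging to $E_i$, the sheaf $\mathcal E$ is obtained from $\mathcal GV'$ by adjoining the generator $g-g'$, subject to $u(g-g')=\xi(y)$. By (4), the sheaf $\mathcal GV$ has the same description with generator $v$. On the other patches both sheaves equal $\mathcal GV'$. These descriptions respect the gluing, so $\mathcal E\cong\mathcal GV$. ∎

Let $\mathcal F(V)$ be obtained from $\mathcal G(V)$ by multiplying (5) by $\varepsilon_e^{d_i}$. This is a twist by a line bundle. Hence $\mathcal F$ is an equivalence onto the sheaves filtered by the $\mathcal O_{E_i}(-d_i)$.

**Proposition 3.** *We have $\mathcal F(V)|_{\Delta_\ell}=V_\ell$, with $t$ acting as $c_\ell\rho_{\ell,b_\ell-1}$. Restriction to the $\Delta_\ell$ identifies $H^0(\mathcal FV)$ with the common kernel in $\bigoplus_LV_\ell$ of the maps $\varphi_{i,s}$ appearing in* (R2).

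*Proof.* At $\infty$ on a leg we have $t=c_\ell u_\infty$. By (1), $\alpha_\infty\equiv\rho_{\ell,b_\ell-1}$ and $\sigma_\infty\equiv\iota_\ell$ modulo $z_\ell^{-1}$. The first congruence proves the first claim.

Let $\check C(V)$ be the two-term patching complex of $\mathcal FV$, formed using all the patches. Its $H^0$ is $H^0(\mathcal FV)$. To $v\in\bigoplus V_\ell$ assign the cochain with components $\psi_iv$ on $U_i$ and $(\sigma_ev,\sigma_{\bar e}v)$ on $O_e$. By (2) and (5), its coboundary is $\sum_{s\le d_i-2}(\varphi_{i,s}v)z_i^{-s-1}$ at $\infty\in E_i$, and is zero elsewhere. This defines a chain map
$$\Big[\bigoplus_LV_\ell\xrightarrow{\ \varphi\ }\bigoplus_IV_i^{\,b_i-2}\Big]\longrightarrow\check C(V).$$

For simple $V$ it is a quasi-isomorphism, by the description of $H^*(\mathbb P^1,\mathcal O(-d_i))$. Both sides are exact in $V$, so it is always a quasi-isomorphism. By the second congruence, the section attached to $v$ restricts to $v_\ell$ on $\Delta_\ell$. ∎

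## 4. Proof of Theorem A

We use the following theorem of Van den Bergh [VdB, 3.2.8, 3.5.5, 3.5.8], combined with [W4, Lemma 3.6]. Let $\mathcal T=\mathcal O_X\oplus\bigoplus\mathcal M_i$, where $\mathcal M_i$ is the pullback of $M_i$ modulo torsion. Then $R\Gamma(\mathcal T\otimes-)$ is an equivalence $D^b(X)\to D^b(\Lambda)$. The simple modules at $\star$ and at $i$ correspond to $\omega_Z[1]$ and $\mathcal O_{E_i}(-1)$.

Let $\omega$ be the relative dualizing sheaf of $f$. Complexes supported on $E$ form the same category on $X$ and on $\overline X$. Twisting by $\omega^{-1}$, we identify finite-dimensional $\Lambda$-modules with the extension closure $\mathcal A\subset D^b(\overline X)$ of
$$\mathcal O_Z(Z)[1]\qquad\text{and}\qquad\mathcal O_{E_i}(1-b_i)\quad(i\in I).$$

For $Y\in\mathcal A$, the complex $W(Y)=R\Gamma(Y\otimes\omega)$ is a finite-length $\mathbb C[[t]]$-module in degree zero. Grothendieck duality gives
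$$\operatorname{Hom}(Y,f^*W'[k+1])=\operatorname{Ext}^k_{\mathbb C[[t]]}(W(Y),W'). \tag{8}$$
Let $\eta_Y:Y\to f^*W(Y)[1]$ correspond to the identity.

**The functor.** Let $\Lambda'$ be the algebra presented in Theorem A, and let $V$ be a finite-dimensional nilpotent $\Lambda'$-module. Putting $V_\star$ at every leg gives a $\Pi$-module $\widetilde V$. Let $t$ act on $V_\star$ by the common element $c_\ell\rho_{\ell,b_\ell-1}$.

By (R2) and Proposition 3, the diagonal map $V_\star\to\bigoplus\widetilde V_\ell$ lifts uniquely to a $\mathbb C[[t]]$-linear map into $H^0(\mathcal F\widetilde V)$. Define
$$\Psi(V)=\big[f^*V_\star\xrightarrow{\ s\ }\mathcal F\widetilde V\big]\qquad\text{in degrees }-1,0 .$$
This functor sends short exact sequences to triangles. On simples,
$$\Psi(S_i)=\mathcal O_{E_i}(1-b_i),\qquad \Psi(S_\star)=\Big[\mathcal O_C\to\bigoplus\mathcal O_{E_\ell}\Big]\cong\mathcal O_Z\Big(-\sum E_\ell\Big)[1]\cong\mathcal O_Z(Z)[1].$$
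Hence $\Psi$ is an exact faithful functor to $\mathcal A$.

By (8), the connecting map $\Psi V\to f^*V_\star[1]$ gives a natural map $W(\Psi V)\to V_\star$. For $S_i$ both sides vanish. For $S_\star$ it is a nonzero map between one-dimensional spaces. So it is always an isomorphism, and under it the connecting map is $\eta_{\Psi V}$.

**Fullness.** Let $g:\Psi V\to\Psi V'$, and put $w=W(g):V_\star\to V'_\star$. By naturality of $\eta$, the maps $g$ and $f^*w$ extend to a morphism of the defining triangles. Its middle component $\gamma:\mathcal F\widetilde V\to\mathcal F\widetilde V'$ satisfies $\gamma s=s'f^*w$.

By Proposition 2, $\gamma$ comes from a map $\widetilde V\to\widetilde V'$. Restricting to $\Delta_\ell$ shows that this map equals $w$ at every leg. It therefore comes from a map $\beta:V\to V'$.

The difference $g-\Psi\beta$ vanishes on $\mathcal F\widetilde V$, so it factors through $f^*V_\star[1]$. But $\operatorname{Hom}(f^*V_\star[1],Y)=0$ for all $Y\in\mathcal A$. Indeed, after passing to composition factors, the only case that is not a negative Ext group between sheaves is $H^0(\mathcal O_Z(Z))=0$. Thus $g=\Psi\beta$.

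**Essential surjectivity.** It suffices to treat an extension $Y$ of $Y''=\Psi V''$ by $Y'=\Psi V'$. Complete $\eta_Y$ to a triangle
$$f^*W(Y)\xrightarrow{\ s\ }\mathcal E\to Y\to f^*W(Y)[1].$$
Apply the $3\times3$ lemma to the square formed by $\eta_{Y'}$ and $\eta_Y$. The induced map on cones is $\eta_{Y''}$, because the ambiguity lies in $\operatorname{Hom}(Y',f^*W(Y''))$, which vanishes by (8). So $\mathcal E$ is an extension of $\mathcal F\widetilde V''$ by $\mathcal F\widetilde V'$, compatibly with the maps $s$.

By Proposition 2, $\mathcal E=\mathcal F\widetilde V$ for an extension $\widetilde V$ of $\widetilde V''$ by $\widetilde V'$. Since $Y$ is supported on $E$, the map $s$ identifies every $\widetilde V_\ell$ with $W(Y)$ as a $\mathbb C[[t]]$-module. Thus $\widetilde V$ comes from a representation $V$ of $Q$.

This $V$ is an extension of $V''$ by $V'$, so it is nilpotent. It satisfies (R1)–(R3), by the relations of $\Pi$ and Proposition 3. By construction $\Psi V\cong Y$.

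Thus $\Lambda$ and $\Lambda'$ have equivalent categories of finite-dimensional modules. Both algebras are basic and complete. Each is therefore recovered from that category through the pro-projective cover of the sum of the simples [G]. Hence $\Lambda\cong\Lambda'$.

**Minimality.** Only (R2) has linear terms. The linear part of $\varphi_{i,s}$ is $\sum\gamma_ep_e^sa_e$, summed over the legs meeting $E_i$. A leg at $\infty$ instead contributes a nonzero term for $s=b_i-3$ only. This Vandermonde matrix has rank $\min(n_i,b_i-2)$.

After elimination there remain $\max(n_i-b_i+2,0)$ arrows and $\max(b_i-2-n_i,0)$ relations from $\star$ to $i$. There are also $b_i-1$ relations at $i$, and $\sum b_\ell-1=m-1$ relations at $\star$. These are the minimal numbers computed in [W4, Corollary 3.3]. ∎

## 5. Proof of Theorem B

**Step 1: the deformation.** Let $\mathfrak X$ be the completion of $\overline X$ along $C$, regarded as a smooth formal surface over $\mathbb C$. Locally trivial deformations of $(\mathfrak X,C_{\rm red})$ are unobstructed, because $C$ has dimension one. The map
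$$H^1(\mathfrak X,\Theta(-\log C_{\rm red}))\to H^1(\widehat X,\Theta(-\log E))$$
is surjective. Indeed, the target can be computed on a large multiple of $E$, where the corresponding map of sheaves has finite-length cokernel.

Choose a deformation over $\mathbb C[[\mu]]$ whose tangent space maps isomorphically onto the target. The coordinates $(z_i,u_i)$ lift to it, by the vanishing used in §2.1. So only the identifications $O_e=O_{\bar e}$ depend on $\mu$.

Next, for each $i\in I$, reglue the chart at $\infty$ using the coordinates
$$\big(z_i^{-1},\ z_i^{b_i}(u_i-\lambda_i(z_i))\big). \tag{9}$$
We obtain a deformation $\mathfrak X_T$ over $T$. Let $\widehat X_T$ be its completion along $E$. Consider the exact sequence
$$0\to H^1(\Theta_X(-\log E))\to H^1(\Theta_X)\to\bigoplus_IH^1(\mathcal O_{E_i}(E_i))\to0 .$$
The $\mu$-directions give a basis of the first term. The $\lambda$-directions are represented by the cocycles $z_i^{-s-1}\partial/\partial u_i$, which give a basis of the last term. Since $T$ is smooth, $\widehat X_T$ is semiuniversal.

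Let $\mathcal M\subset\widehat{\mathcal N}\times\operatorname{Spf}T$ be defined by (3), and let $\mathcal M_0$ be its central fibre. The equations make sense because all sufficiently long paths vanish on any fixed infinitesimal neighbourhood of the nilpotent locus.

**Step 2: closed points.** At a closed point of $\mathcal M$, nontrivial cycles act nilpotently on $V_\star=\mathbb C$, hence as zero. So (R3) holds automatically.

By [K1, Corollary 5.4.2], the $\Lambda$-modules of dimension vector $(1,r_i)$ generated at $\star$ are exactly the fibres $\mathcal T|_x$ at closed points $x\in E$. Thus $\Psi V\cong\mathcal O_x$ defines a bijection between the closed points of $\mathcal M$ and those of $E$.

**Step 3: a morphism $\mathcal M\to\widehat X_T$.** Let $\operatorname{Spec}A$ be an affine open subset of an infinitesimal neighbourhood in $\mathcal M$, on which the universal bundles are trivial. Work on $\mathfrak X_A$ with the points $\infty$ of the legs removed.

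Formulas (4) and (5), with the twist defining $\mathcal F$, give a sheaf $\mathcal F_A$ away from all the points $\infty$. The cochain of Proposition 3 gives a section $s$ of it. By (3), both $z_i^{b_i}(u_i-\Phi_i)$ and $z_i^{b_i-1}\psi_i$ are regular in the coordinates (9). So $\mathcal F_A$ and $s$ extend over $\infty\in E_i$ for $i\in I$.

The presenting matrices are injective on closed fibres. Hence $\mathcal F_A$ is flat over $A$, and their determinants define a relative Cartier divisor $C_A$. On each closed fibre this divisor is $C$, less the removed points.

On a closed fibre, $s:\mathcal O_{C_A}\to\mathcal F_A$ is the complex $\Psi V\cong\mathcal O_x$. It is thus injective, with cokernel of length one supported on $E$. By the fibrewise criterion for flatness, $\operatorname{coker}s$ is flat over $A$. Its support is closed in $E\times\operatorname{Spec}A$, so it is finite of degree one over $A$.

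Being a quotient of the structure sheaf, $\operatorname{coker}s$ defines an $A$-point of $\widehat X_T$. The construction commutes with base change and with changes of trivialization. We obtain a $T$-morphism $\kappa:\mathcal M\to\widehat X_T$, bijective on closed points.

**Step 4: tangent spaces.** We claim that every point of $\mathcal M_0$ over $A=\mathbb C[\epsilon]/\epsilon^2$ satisfies (R3).

The divisor $C_A$ has an equation $t=\epsilon\nu$, where $\nu$ is a regular function on $C\setminus\{\infty_\ell\}_{\ell\in L}$. On $U_\ell$ the divisor is $u_\ell=\Phi_\ell$, and $\Phi_\ell$ is divisible by $\epsilon$. Near $\infty_\ell$ we therefore have
$$\epsilon\nu=c_\ell z^{b_\ell}\Phi_\ell(z,0)=c_\ell\sum_{s\ge0}\rho_{\ell,s}z^{b_\ell-1-s}. \tag{10}$$
So $\nu$ is a global section of the middle term of
$$0\to\bigoplus_L\mathcal O_{E_\ell}(-1)\to\mathcal O_C\Big(\sum(b_\ell-1)\infty_\ell\Big)\to\mathcal O_Z\to0 .$$
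Since $H^0(\mathcal O_Z)=\mathbb C$, the function $\nu$ is constant. By (10), this is exactly (R3).

The tangent space of $\mathcal M_0$ at $V$ is consequently $\operatorname{Ext}^1_\Lambda(V,V)$. For a self-extension $V'$ of $V$, the cokernel of $s$ is $\Psi V'$. Hence $d\kappa$ is the isomorphism
$$\operatorname{Ext}^1_\Lambda(V,V)\cong\operatorname{Ext}^1(\mathcal O_x,\mathcal O_x)=T_xX$$
given by §4.

**Step 5: conclusion.** At every vertex $i$ of $\widetilde Q$, the multiplicities of the neighbours sum to $b_ir_i$. Thus
$$\dim\mathcal N=\sum_{I\sqcup L}b_ir_i^2-\sum_Ir_i^2=\sum_I(b_i-1)r_i^2+m .$$
The number of scalar equations in (3) is
$$\sum_I(b_i-1)r_i^2+\sum_I(b_i-2)r_i=\dim\mathcal N-2 .$$
By Step 4 their differentials along $\mathcal N$ are independent. So $\mathcal M$ is smooth of relative dimension two over $T$, and $\kappa$ induces isomorphisms of completed local rings at closed points.

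The map $\mathcal M_{\rm red}\to E$ is proper, unramified and bijective, hence an isomorphism. It follows that $\kappa$ is an isomorphism on every infinitesimal neighbourhood. This proves statements 1 and 2.

**Step 6: truncation.** We use Grauert's rigidity argument [Gr]. Choose an exceptional divisor $H\ge E$ with $-H$ ample. Choose $k\ge2$ such that $H^1(H,\Theta_X(-k'H)|_H)=0$ for all $k'\ge k$.

A sufficiently long truncation leaves the equations unchanged to any prescribed order along the nilpotent locus. It therefore defines a smooth formal surface $\widehat X'$ containing the same scheme $kH$, with the same intersection numbers.

The obstructions to extending $kH\to\widehat X$ over the successive thickenings in $\widehat X'$ lie in the groups above, which vanish. The resulting morphism $\widehat X'\to\widehat X$ is the identity on $2E$, so it is an isomorphism. ∎

## 6. Finite presentations of unbounded rank

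Suppose that $R$ is weighted homogeneous, and that its graph is still star-shaped after the legs are added. That is, away from the central curve $E_0$ there is at most one leg on each arm, attached at its tip. A leg on $E_0$ counts as an arm of length one.

Let arm $j$ meet $E_0$ at $p_j\in\mathbb C$, and let $q_j$ be the multiplicity of its first curve. Number its vertices $1,\dots,l$ outwards. Its arrows are $a_i:i\to i-1$ and $a_i^*:i-1\to i$. We suppress $j$ where possible, and set $a_{l+1}=0$.

Define paths $v_i$ from $\star$ to $i$, working inwards. At a leg, $v_i$ is the trivial path. Otherwise $v_i=a_{i+1}v_{i+1}$ if $b_i=2$, and $v_i=0$ if $b_i\ge3$. Put $A_j=a_1a_1^*$ and $y_j=a_1v_1$. On arm $j$ define
$$B_1=\sum_{k\ne j}\frac{A_k+(q_k/q_j)A_j}{p_j-p_k},\qquad w_1=\sum_{k\ne j}\frac{y_k+(q_k/q_j)y_j}{p_j-p_k},$$
$$B_{i+1}=a_i^*B_i^{b_i-1}a_i,\qquad w_{i+1}=a_i^*B_i^{b_i-2}w_i,\qquad c_j=\prod_{k\ne j}(p_j-p_k)^{q_k}.$$
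The path $w_{i+1}$ is needed only for $i<l$.

**Theorem C.** *In this situation $\Lambda$ is presented by the following polynomial relations.*

*At the centre,*
$$\sum_jp_j^sA_j=0\quad(0\le s\le b_0-2),\qquad\sum_jp_j^sy_j=0\quad(0\le s\le b_0-3).$$
*On each arm,*
$$a_i^*B_i^sa_i=\delta_{s,b_i-2}\,a_{i+1}a_{i+1}^*\qquad(0\le s\le b_i-2),$$
$$a_i^*B_i^sw_i=\delta_{s,b_i-3}\,a_{i+1}v_{i+1}\qquad(0\le s\le b_i-3,\ i\text{ not a leg}).$$
*Finally, the elements $c_jB_{l+1}$ agree for all arms ending in a leg.*

*Proof.* Near $E_0$ take $t=u_0^{r_0}\prod(z_0-p_j)^{q_j}$. Near $p_j$ write $t=u_0^{r_0}x^{q_j}h(x)$, with $x=z_0-p_j$. Plumb the arm by
$$z_1=u_0,\qquad u_1=x\,(h(x)/c_j)^{1/q_j},\qquad z_{i+1}=z_i^{b_i}u_i,\qquad u_{i+1}=z_i^{-1},$$
taking the root with constant term $1$. Then $t=c_jz_i^{r_{i-1}}u_i^{r_i}$ along the arm. The plumbing is $\mathbb C^*$-equivariant. It resolves $R$, because a weighted homogeneous singularity with rational central curve is determined by its graph and the points $p_j$ [P].

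Use the standard Cauchy operator at the centre. At an arm vertex, whose marked points are $0$ and $\infty$, call a monomial $z^ku^n$ *low* if $k<\max(0,n-1)$. Let $\mathsf PF$ be the sum of the low terms of $F_0$ and the non-low terms of $F_\infty$. This is a Cauchy operator, since a low monomial with $n\ge1$ has $k\le b(n-1)-1$.

At the node between $i-1$ and $i$, write $\alpha_i^+,\sigma_i^+$ for the unknowns belonging to $i-1$, and $\alpha_i^-,\sigma_i^-$ for those belonging to $i$. Put $\mathcal S_i=\mathbb C[[u_i,u_iz_i]]$. We construct a solution of (2) satisfying:

- $\alpha_i^-=0$ and $\sigma_i^-=v_i$;
- $\alpha_i^+-B_i$ has coefficients in the maximal ideal of $\mathcal S_i$;
- $\sigma_i^+-w_i$ has coefficients in $u_i\mathcal S_i$.

Take the first condition as a definition. At the centre, $\Sigma_j=A_j/u_1$ and $\Xi_j=y_j/u_1$, where
$$\frac1{u_1}=\frac1x-\sum_{k\ne j}\frac{q_k/q_j}{p_j-p_k}+O(x).$$
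This gives the central relations, and the other two conditions for $i=1$.

Assume the conditions at $i$, and write $z,u,b$ for $z_i,u_i,b_i$. At the two marked points of this vertex,
$$\Sigma_0=a_i^*(z-B_i)^{-1}a_i+\Sigma',\qquad\Sigma_\infty=z^{1-b}a_{i+1}a_{i+1}^*,$$
$$\Xi_0=a_i^*(z-B_i)^{-1}w_i+\Xi',\qquad\Xi_\infty=z^{2-b}a_{i+1}v_{i+1}.$$
Here $\Sigma'$ and $\Xi'$ have coefficients in $z^{-1}u\,\mathbb C[[z^{-1},uz]]$. Taking residues gives the stated relations. At a leg it also gives $\rho_{\ell,b_\ell-1}=B_{l+1}$.

Every monomial above is low, except in $\Xi_\infty$ when $b=2$. Hence (2) returns $\alpha_i^-=0$ and $\sigma_i^-=v_i$, as required. For $i<l$ it also gives
$$\alpha_{i+1}^+=\sum_{s\ge b-1}a_i^*B_i^sa_i\,z^{b-1-s}+z^b\Sigma',\qquad\sigma_{i+1}^+=\sum_{s\ge b-2}a_i^*B_i^sw_i\,z^{b-2-s}+z^{b-1}\Xi' .$$
Now $z^{-1}=u_{i+1}$, $uz=z_{i+1}u_{i+1}^{b-1}$ and $uz^{b-1}=z_{i+1}u_{i+1}$, with $b\geq2$. So the conditions hold at $i+1$. The solution of (2) is unique, and Theorem A finishes the proof. ∎

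For the groups $\mathbb D_{2s+1,s}$ with $s\geq2$, the relation $y_1+y_2+y_3=0$ is, after rescaling, the three-term relation of [W2]. The theorem also covers the icosahedral quotient with central curve $-2$ and arms $[2],[2,2],[2,3]$, which has a special module of rank three.

**Example: arbitrary rank.** For $r\ge2$, take a chain of $2r-1$ curves of self-intersection $-2$, and attach a $(-r)$-curve to the middle one. The fundamental cycle has coefficients $1,2,\dots,r,\dots,2,1$ on the chain and $1$ on the extra curve.

Indeed, this cycle has degree $-1$ on the middle curve and $0$ on the others. For minimality, consider a positive cycle with nonpositive degrees and middle coefficient $c$. By concavity, its $j$-th coefficient from either end is at least $cj/r$. If $c<r$, both chain neighbours of the middle curve would have coefficient at least $c$, and the degree on the middle curve would be positive. So $c\geq r$, which proves minimality.

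The cycle has arithmetic genus zero, so the graph is rational [A1]. There is one leg, on the middle curve.

Let $x$ and $y$ be the two $2$-cycles along the chain at the middle vertex. Let $a$ and $v$ be the arrows into the middle vertex from the $(-r)$-vertex and from $\star$. For the weighted homogeneous singularity with this graph, $\Lambda$ is defined by the preprojective relations at the other chain vertices, together with
$$x+y+aa^*+vv^*=0,$$
$$a^*x^sa=v^*x^sv=0\quad(0\le s\le r-2),\qquad a^*x^sv=0\quad(0\le s\le r-3).$$

To deduce this from Theorem C, eliminate $y$. On each of the two arms carrying $a$ and $v$, the element $B_1$ becomes a nonzero multiple of $x$ plus a combination of $aa^*$ and $vv^*$. Induction on $s$ then replaces $B_1$ by $x$.

For $r=2$ this is the preprojective algebra of $\widetilde D_4$. For $r\ge3$ the singularity is not Gorenstein and has an indecomposable special module of rank $r$.
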